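\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\DeclareMathOperator{\Sym}{Sym}
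\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Periods and finite-dimensional modules of shifted affine Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite-dimensional simple modules of the shifted affine Yangians of type $A$, for all nonzero values of their three parameters. The answer is read on an abacus carrying the zeros and poles of the highest weight. It consists of three bracket conditions and, when the parameters are commensurable, the avoidance of one pattern: a period that is free to slide. As an application, we classify the one-dimensional modules of spherical cyclotomic rational Cherednik algebras, a problem raised by Ajila and Griffeth. In type $B$, the parameters admitting such a module form an explicit union of lines and finitely many points governed by numerical semigroups.
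\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\epigraph{Eppur si muove.}{attributed to Galileo}

Shifted affine Yangians of type $A$ act on the cohomology of moduli spaces of sheaves on threefolds \cite{RSYZ}, \cite{GLY}, and have the spherical cyclotomic rational Cherednik algebras among their quotients \cite{KN}. Such a Yangian $Y_\mu$ depends on an integer $m\geq1$, a shift $\mu\in\Z^m$, and nonzero complex numbers $\hbar_1,\hbar_2,\hbar_3$ with sum zero. The case $m=1$ is that of $\widehat{\mathfrak{gl}}_1$. Every finite-dimensional simple module is a highest weight module $L(\psi)$, where $\psi$ is an $m$-tuple of rational functions. In finite type, the highest weights of finite-dimensional modules are described by Drinfeld polynomials \cite{Dr} and their shifted versions \cite{BK}, \cite{He}. In affine type there are examples, but to our knowledge no criterion was available, even for $m=1$ and generic parameters.

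Cherednik algebras indicate what form a criterion should take. At a parameter with denominator $e$, there are two obstructions to finite-dimensionality \cite{SV}, \cite{Lo}. The first concerns single beads of an abacus and is detected by a bracket rule. Gerber and Norton \cite{GN} showed that the second concerns periods: chains of $e$ beads, one of each residue, which slide as a whole. In type $B$ they turned this into a pattern avoidance condition.

In this paper we give a criterion of a similar form for Yangians. There is no multipartition to start from, so we build the abacus out of $\psi$ itself. Regard $\psi$ as a rational function on the group $G=\Z/m\times\C$, and put
$$h_1=(0,\hbar_1),\qquad h_2=(1,\hbar_2),\qquad h_3=(-1,\hbar_3).$$
Place a black bead at each zero of $\psi$ and a white bead at each pole, with multiplicities. Write $\N=\Z_{\geq0}$. If $\hbar_1/\hbar_2\in\Q$, then exactly two of the $\hbar_a$ have positive ratio. Let $h,h'$ be the corresponding elements of $G$, and let $e$ be the order of $h'$ modulo $\Z h$. A \emph{period} is a sequence $(b_i)_{i\in\Z/e}$ in $G$ with $b_i+h'\in b_{i+1}+\N h$ for all $i$. It is \emph{free} if the rays $b_i+\N h$ together carry equally many black and white beads, and at least one of each.

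\medskip

\textbf{Theorem A.} The module $L(\psi)$ is finite-dimensional if and only if
\begin{enumerate}
\item[(a)] every ray $b+\N h_a$, for $b\in G$ and $a=1,2,3$, carries at least as many black beads as white beads, and
\item[(b)] in case $\hbar_1/\hbar_2\in\Q$, there is no free period.
\end{enumerate}

\medskip

This is Theorem \ref{main}. Condition (a) is a Drinfeld polynomial condition in each of three directions, with the novelty that one zero may serve different poles in different directions (Example \ref{shared}). If a period is free, sliding the beads it supports produces infinitely many weights of $L(\psi)$. The harder statement is that nothing else can go wrong. To prove it, we read the white and black beads as generators and relations of a module over $\C[X_1,X_2,X_3]$, and show that every weight of $L(\psi)$ is the character of a quotient of that module (Proposition \ref{upper}).

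\subsection*{Applications to spherical Cherednik algebras}

A simple module of a rational Cherednik algebra that contains the determinant exactly once gives a lower bound for the diagonal coinvariant ring. Ajila and Griffeth \cite{AG} call such modules \emph{of coinvariant type} and pose the problem of classifying them. Equivalently, one asks for the one-dimensional modules of the spherical algebra $U_c$. For the group $G(\ell,1,n)$, the parameter $c$ amounts to numbers $\kappa,z_1,\dots,z_\ell$, see Section \ref{sph}. We leave aside the two degenerate values $\kappa=0,-1$. The next statement is Theorem \ref{onedim}.

\medskip

\textbf{Theorem B.} Let $\kappa\neq0,-1$. The one-dimensional $U_c$-modules are in bijection with the multisets $\{s_1,\dots,s_\ell\}$ of complex numbers for which
$$\frac{t^{z_1}+\dots+t^{z_\ell}-t^{s_1}-\dots-t^{s_\ell}}{(1-t^{\kappa})(1-t^{-1-\kappa})}$$
is a sum of $n$ powers of $t$.

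\medskip

For $\ell=2$ the condition can be solved completely (Corollary \ref{typeB}). Here $c_1=\kappa$ is the parameter of the transpositions and $c_2$ that of the sign changes.

\medskip

\textbf{Theorem C.} Let $c_1\neq0,-1$. The spherical algebra of type $B_n$ has at most one one-dimensional module. It has one if and only if, for some factorization $n=ab$ into positive integers, either
\begin{enumerate}
\item[(i)] $c_2+\frac12=\pm\big(ac_1-b(1+c_1)\big)$, or
\item[(ii)] $c_1=p/e$ in lowest terms, $b\in\N|p|+\N|p+e|$, and $c_2+\frac12=\pm\big(ap(p+e)-b\big)/e$.
\end{enumerate}

\medskip

We also list all finite-dimensional simple $U_c$-modules by their highest weights, including at aspherical parameters (Theorem \ref{sphfd}). Ajila and Griffeth ask further for the characters of the modules of coinvariant type. We do not compute these.

\subsection*{Relation to earlier work on finite-dimensional modules}

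Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} began the study of modules with finitely many Cartan eigenvalues in the closely related setting of the Borel subalgebra of quantum toroidal $\mathfrak{gl}_1$, and constructed basic examples. Galakhov, Li and Yamazaki \cite{GLY} obtain modules of shifted Yangians from molten crystals. Negu\c{t} \cite{Ne} describes simple modules of quantum loop algebras by iterated residues on a shuffle algebra. Section \ref{model} is the rational form of that description, and our task is to decide when the residues vanish in all large degrees.

For cyclotomic Cherednik algebras, the finite-dimensional simple modules are known through crystals \cite{SV}, \cite{Lo}, \cite{Ge}, \cite{GN}. Those results rest on categorical actions on category $\cO$. They do not speak of a general $\psi$, of $m>1$, or of the dimension of the space of invariants. Our free periods resemble the sliding periods and forbidden patterns of \cite{GN}. Periods themselves go back to Jacon and Lecouvey \cite{JL}.

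Three further ideas are borrowed. The reading of poles and zeros as generators and relations is suggested by the framed quivers of \cite{GLY}, the generic kernels of Hernandez and Leclerc \cite{HL}, and the critical cohomology of \cite{RSYZ}, \cite{VV}. The vanishing argument in Proposition \ref{upper} is an elementary case of the cosection principle of Kiem and Li \cite{KL}. The construction of weights in Proposition \ref{lower} is in the spirit of the Frenkel--Mukhin algorithm \cite{FM}.

\section{Combinatorics of signed abaci}\label{comb}

\subsection{Signed abaci}
Keep $G$ and $h_1,h_2,h_3$ as in the introduction. The $h_a$ have infinite order and sum zero. A \emph{signed abacus} is an element $S=\sum_bS(b)t^b$ of the group ring $\Z[G]$. It has $S_+(b)=\max(S(b),0)$ black beads and $S_-(b)=\max(-S(b),0)$ white beads at $b$. The cosets of $\Z h_a$ are the \emph{runners} in direction $a$. Put
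$$N_a(b)=\sum_{k\geq0}S(b+kh_a).$$

\begin{definition}
The abacus $S$ is \emph{dominant} if $N_a(b)\geq0$ for all $b\in G$ and $a=1,2,3$.
\end{definition}

If $S$ is dominant, then matching brackets along each runner gives, for each $a$, an injection from white beads to black beads that sends a bead at $p$ into $p+\N h_a$.

\subsection{Periods}
Call the parameters \emph{resonant} if $\hbar_1/\hbar_2\in\Q$. In that case let $\{a,a'\}$ be the unique pair with $\hbar_a/\hbar_{a'}>0$, and set
$$h=h_a,\qquad h'=h_{a'},\qquad \Gamma=\N h+\N h',\qquad \deg(i,u)=\operatorname{Re}(u/\hbar_a).$$
The map $\deg$ is additive on $G$ and positive on $h$ and $h'$. Let $e$ be the order of $h'$ modulo $\Z h$. Each coset of $\Z h+\Z h'$ consists of $e$ runners in direction $a$.

\begin{definition}
A \emph{period} is a sequence $\Pi=(b_i)_{i\in\Z/e}$ with $b_i+h'\in b_{i+1}+\N h$ for all $i$. Put $\Delta(\Pi)=\bigsqcup_i(b_i+\N h)$. The period is \emph{free} if $\Delta(\Pi)$ contains a white bead and $\sum_{b\in\Delta(\Pi)}S(b)=0$. For non-resonant parameters there are no periods.
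\end{definition}

\begin{lemma}\label{regions}
The sets $\Delta(\Pi)$ are exactly the sets $A+\Gamma$, where $A$ is a nonempty finite subset of a coset of $\Z h+\Z h'$. In particular, the existence of a free period is unaffected by exchanging $h$ and $h'$.
\end{lemma}

\begin{proof}
The set $\Delta(\Pi)$ is stable under adding $h$ and $h'$, so it equals $\Pi+\Gamma$. Conversely, $A+\Gamma$ meets each of the $e$ runners of its coset in a nonempty set that is stable under adding $h$ and has degree bounded below. This set is a ray $b_i+\N h$. Number the rays so that $b_{i+1}$ is on the runner of $b_i+h'$. Since $b_i+h'\in A+\Gamma$, we obtain a period.
\end{proof}

\begin{example}\label{ex235}
Let $m=1$, $(\hbar_1,\hbar_2,\hbar_3)=(2,3,-5)$ and $S=t^6+t^{-5}+t^\beta-1$ with $\beta\neq0$. Then $S$ is dominant, $\Gamma=\{0,2,3,4,\dots\}$, and there is a free period exactly when $\beta\notin\Gamma$. Here are the two runners for $h=2$ and $\beta=1$, with the free period $(0,3)$ boxed:
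$$
\begin{array}{ccccccccccccc}
&\cdot&&\cdot&&\boxed{\circ}&&\cdot&&\cdot&&\bullet&\\
\bullet&&\cdot&&\cdot&&\bullet&&\boxed{\cdot}&&\cdot&&\cdot\\
\scriptstyle-5&\scriptstyle-4&\scriptstyle-3&\scriptstyle-2&\scriptstyle-1&\scriptstyle0&\scriptstyle1&\scriptstyle2&\scriptstyle3&\scriptstyle4&\scriptstyle5&\scriptstyle6&\scriptstyle7
\end{array}
$$
\end{example}

\subsection{Sliding}
Put
$$K=(1-t^{h_1})(1-t^{h_2})(1-t^{h_3})=\sum_{a=1}^3\big(t^{-h_a}-t^{h_a}\big).$$

\begin{definition}
A \emph{growth sequence} for $S$ consists of distinct points $c_1,c_2,\ldots\in G$ and positive integers $k_1,k_2,\dots$ such that, for every $s$, the coefficient of $t^{c_s}$ in $S+K\sum_{r<s}k_rt^{c_r}$ is $-k_s$.
\end{definition}

\begin{proposition}\label{slide}
If $S$ is not dominant, or has a free period, then $S$ has an infinite growth sequence.
\end{proposition}

\begin{proof}
We begin with a construction. Let $\Pi$ be a period, and let $T:G\to\N$ be a nonzero function, supported on $\Delta=\Delta(\Pi)$, such that
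\begin{equation}\label{strings}
S(b)=T(b-h)-T(b)\qquad\text{for }b\in\Delta.
\end{equation}
Slide $T$ repeatedly by $h'$, and record the positions swept out: $J(b)=\sum_{k\geq0}T(b-kh')$. Each sum is finite, and $\supp J$ is an infinite subset of $\Delta$. As $T(b)=J(b)-J(b-h')$, we have
\begin{equation}\label{rec}
S(b)-J(b-h)-J(b-h')+J(b-h-h')=-J(b)\qquad\text{for }b\in\Delta.
\end{equation}
Enumerate $\supp J$ as $c_1,c_2,\dots$ in order of weakly increasing degree, and put $k_s=J(c_s)$. Of the six points $c_s\pm h_a$, the points $c_s-h$, $c_s-h'$, $c_s-h-h'$ have smaller degree than $c_s$, and the other three have larger degree. So the coefficient of $t^{c_s}$ in $S+K\sum_{r<s}k_rt^{c_r}$ is the left side of \eqref{rec} at $b=c_s$. We have found an infinite growth sequence.

Suppose that $S$ is dominant and $\Pi$ is free, with $h=h_a$. The numbers $N_a(b_i)$ are nonnegative with sum zero, so they all vanish. Therefore $T(b)=N_a(b+h)$, for $b\in\Delta$, satisfies \eqref{strings}. It is nonzero because $\Delta$ contains a bead, and the construction applies.

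Suppose finally that $N_a(b_0)<0$ for some $a$ and $b_0$. Take $b_0$ to be the last point on its runner with this property. On the ray $b_0+\N h_a$ put $T(b)=N_a(b+h_a)-N_a(b_0)>0$, and put $T=0$ elsewhere. Then $S(b)=T(b-h_a)-T(b)$ on the ray. The two other elements $h_{a'},h_{a''}$ have sum $-h_a$, so either both or neither lie in $\Z h_a$. If neither does, then $c_s=b_0+(s-1)h_a$ and $k_s=T(c_s)$ form a growth sequence. If both do, one of them is a positive multiple of $h_a$. We may then take $h=h_a$, so that $e=1$ and $(b_0)$ is a period, and the construction applies again.
\end{proof}

\subsection{Generators and relations}
Grade $R=\C[X_1,X_2,X_3]$ by $G$, with $X_a$ in degree $h_a$. A \emph{module of type $S$} is a graded $R$-module presented by one generator of degree $p$ for each white bead at $p$, and one homogeneous relation of degree $z$, possibly zero, for each black bead at $z$. It is given by a matrix $\rho$ with rows indexed by white beads, columns indexed by black beads, and $(p,z)$ entry in $R_{z-p}$. Its support is the set of $v\in\C^3$ at which the rows of $\rho(v)$ are linearly dependent.

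\begin{proposition}\label{punctual}
If $S$ is dominant and has no free period, then some module $M$ of type $S$ has finite-dimensional localization at the origin.
\end{proposition}

\begin{proof}
In the resonant case, number the variables so that $h=h_1$ and $h'=h_2$. Let $\mathcal P$ be the finite-dimensional space of matrices $\rho$ whose entries involve only powers of a single variable and, in the resonant case, monomials in $X_1,X_2$. We show that a generic $\rho\in\mathcal P$ works.

The bracket matching in direction $a$ provides a matrix whose rows are independent at the $a$'th coordinate vector. Hence, for generic $\rho$, no coordinate vector lies in $\supp M$.

Assume the parameters are resonant, and consider the points $v_s=(1,s,0)$ with $s\neq0$. For fixed $s$, the map $\rho\mapsto\rho(v_s)$ sends $\mathcal P$ onto the space of matrices whose $(p,z)$ entry vanishes unless $z\in p+\Gamma$. Let $\eta$ be a row vector whose support is a nonempty set $A$ of white beads. The equation $\eta\rho(v_s)=0$ imposes one independent linear condition on $\rho$ for each black bead in $A+\Gamma$. By Lemma \ref{regions}, $A+\Gamma$ is a disjoint union of sets $\Delta(\Pi)$, each containing a white bead. Our hypotheses say that each of them has strictly more black beads than white ones. So there are at least $|A|+1$ conditions. The pair $(s,[\eta])$ varies in a family of dimension $|A|$. Hence, for generic $\rho$, no $v_s$ lies in $\supp M$.

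Since $\rho$ is homogeneous, $\supp M$ is stable under $v\mapsto(\chi(h_a)v_a)_a$ for every character $\chi:G\to\C^\times$. In the non-resonant case these maps form the whole diagonal torus of $\mathrm{SL}_3$. In the resonant case they contain a one-parameter subgroup with weights proportional to the $\hbar_a$. In both cases it follows that $\supp M$ contains no nonzero point of the plane $v_3=0$ or of the axis $v_1=v_2=0$, and that $\supp M$ is stable under a one-parameter subgroup whose weights have signs $(+,+,-)$.

Let $C$ be an irreducible component of $\supp M$ through the origin. It meets the plane only at the origin, so $\dim C\leq1$. If $C$ were a curve, it would be the closure of an orbit of the one-parameter subgroup. But an orbit with the origin in its closure lies in the plane or in the axis. So $C$ is a point.
\end{proof}

\section{The shifted affine Yangian and its highest weight modules}

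\subsection{The algebra $Y_\mu$}
View $G$ as a union of $m$ affine lines, with ring of regular functions $\cO(G)$. Define rational functions on $G$ by
$$\zeta(i,u)=\Big(\frac{u-\hbar_1}{u}\Big)^{\delta_{i,0}}(u-\hbar_2)^{\delta_{i,1}}(\hbar_3-u)^{\delta_{i,-1}},\qquad \varphi(z)=\frac{\zeta(-z)}{\zeta(z)}.$$
The divisor of $\zeta$ is $t^{h_1}+t^{h_2}+t^{h_3}-1$, and that of $\varphi$ is $K$. Given a Laurent series in $u^{-1}$ on each line, let $\oint$ denote the sum of the coefficients of $u^{-1}$. For a rational function, expanded at infinity, this is the sum of its residues on $G$.

The algebra $Y_\mu$ is generated by elements $E(g)$ and $F(g)$, linear in $g\in\cO(G)$, and by the coefficients of series $\Psi(i,u)=u^{\mu_i}(1+\Psi_{i,1}u^{-1}+\cdots)$. The $\Psi_{i,k}$ commute with each other, and
\begin{equation}\label{rels}
\begin{gathered}
\Psi(z)E(g)=E(g\varphi_z)\Psi(z),\qquad F(g)\Psi(z)=\Psi(z)F(g\varphi_z),\\
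[F(g),E(g')]=\oint gg'\Psi .
\end{gathered}
\end{equation}
Here $\varphi_z(x)=\varphi(z-x)$ is expanded at $z=\infty$.

\begin{remark}
The usual presentations \cite{Gu}, \cite{Ts}, \cite{KN}, \cite{GLY} also impose quadratic and Serre relations among the $E$'s and among the $F$'s. We never use these. They hold in the shuffle algebra, hence on the simple modules constructed below (for the $F$'s, apply the anti-automorphism exchanging $E$ and $F$). Omitting them therefore does not change the classification.
\end{remark}

A nonzero vector $v$ has \emph{highest weight $\psi$} if $F(g)v=0$ for all $g$ and $\Psi(z)v=\psi(z)v$. We have $\log\prod_i\varphi(i,u)=2\hbar_1\hbar_2\hbar_3u^{-3}+\cdots$. So a multiple $D$ of the coefficient of $u^{-3}$ in $\log\prod_iu^{-\mu_i}\Psi(i,u)$ satisfies
$$[D,E(g)]=E(g),\qquad [D,F(g)]=-F(g).$$
The module generated by $v$ is spanned by monomials in the $E$'s applied to $v$, and $D$ grades it by their length. It therefore has a unique simple quotient $L(\psi)=\bigoplus_{n\geq0}L(\psi)_n$, which depends only on $\psi$.

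\begin{lemma}\label{hw}
Every finite-dimensional simple $Y_\mu$-module is $L(\psi)$ for a unique $\psi$, and $\psi$ is rational. Moreover, $L(\psi)$ is one-dimensional if and only if $\psi\in\cO(G)$.
\end{lemma}

\begin{proof}
The $F$'s lower the generalized eigenvalues of $D$, so their common kernel is nonzero. It is stable under $\Psi$ by \eqref{rels}, and so contains a highest weight vector $v$. This vector spans the lowest eigenspace of $D$, which gives uniqueness. In $L(\psi)$ we have $E(g)v=0$ if and only if $\oint gg'\psi=0$ for all $g'$, that is, $g\psi\in\cO(G)$. Both remaining claims follow.
\end{proof}

From now on $\psi$ is a rational function with leading term $u^{\mu_i}$ on the $i$'th line, and $S$ is its divisor.

\subsection{A polynomial model}\label{model}
For $\Phi\in\cO(G^n)^{S_n}$ define
\begin{align*}
E(g)\Phi&=\sum_{s=1}^{n+1}g(x_s)\,\Phi(x_1,\dots,\widehat{x_s},\dots,x_{n+1})\prod_{j\neq s}\zeta(x_j-x_s),\\
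F(g)\Phi&=\oint_z\frac{g(z)\,\psi(z)\,\Phi(x_1,\dots,x_{n-1},z)}{\prod_{j<n}\zeta(z-x_j)},\\
\Psi(z)\Phi&=\psi(z)\prod_{j\leq n}\varphi(z-x_j)\cdot\Phi,
\end{align*}
with $F(g)\Phi=0$ if $n=0$. The simple poles along the diagonals in the first formula cancel by symmetry.

These operators satisfy \eqref{rels}. The first two relations are immediate. In $F(g)E(g')\Phi$, the summand omitting the variable $z$ gives $\oint gg'\Psi\cdot\Phi$. In the summand omitting $x_s$, the factor $\zeta(z-x_s)$ cancels, and these summands add up to $E(g')F(g)\Phi$.

The vector $1\in\cO(G^0)$ has highest weight $\psi$. It generates the submodule $\bigoplus_n\cA_n$, where
$$\cA_n=\Big\{\Sym\Big(g\prod_{j<k}\zeta(x_j-x_k)\Big)\;\Big|\;g\in\cO(G^n)\Big\}$$
and $\Sym$ is the sum over $S_n$. For $f\in\cO(G^n)$ put
$$\langle f\rangle=\oint_{x_1}\cdots\oint_{x_n}f\,\Omega,\qquad \Omega=\frac{\prod_k\psi(x_k)}{\prod_{j<k}\zeta(x_k-x_j)},$$
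where $x_n$ is integrated first. Then $F(g_1)\cdots F(g_n)\Phi=\langle g_1(x_1)\cdots g_n(x_n)\Phi\rangle$, and so
\begin{equation}\label{simple}
L(\psi)_n=\cA_n\big/\{\Phi\mid\langle f\Phi\rangle=0\text{ for all }f\in\cO(G^n)\}.
\end{equation}

\subsection{Local residues and weights}
Near $\bb=(b_1,\dots,b_n)\in G^n$ use the coordinates $y_k=x_k-b_k$. For a holomorphic germ $f$ at $\bb$ put
$$\langle f\rangle_\bb=\frac1{(2\pi\sqrt{-1})^n}\int_{|y_k|=\varepsilon_k}f\,\Omega\;dy_1\cdots dy_n,\qquad 0<\varepsilon_1<\dots<\varepsilon_n\ll1 .$$
Up to an invertible germ, $\Omega$ equals $\prod_ky_k^{S_+(b_k)}\omega_k$, where
\begin{equation}\label{omega}
\omega_k=\frac{\prod_{j<k,\;b_j=b_k}(y_k-y_j)}{y_k^{S_-(b_k)}\prod_{a}\prod_{j<k,\;b_j+h_a=b_k}(y_k-y_j)}.
\end{equation}
This expression is homogeneous, so $\langle\,\cdot\,\rangle_\bb$ kills a power of the maximal ideal of $\bb$.

\begin{definition}
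An element $t^{b_1}+\dots+t^{b_n}$ of $\Z[G]$ is a \emph{weight of size $n$} if, for some ordering $\bb$ of its terms, $\langle f\Phi\rangle_\bb\neq0$ for some germ $f$ and some $\Phi\in\cA_n$.
\end{definition}

\begin{lemma}\label{local}
The space $L(\psi)_n$ is finite-dimensional. It is nonzero if and only if there is a weight of size $n$.
\end{lemma}

\begin{proof}
We claim that $\langle f\rangle=\sum_\bb\langle f\rangle_\bb$, where only finitely many of the functionals $\langle\,\cdot\,\rangle_\bb$ are nonzero. Integration over $x_n$ turns $\langle f\rangle$ into $\langle f'\rangle$ with $f'\in\cO(G^{n-1})$. By induction this is a finite sum of integrals over small tori around points $(b_1,\dots,b_{n-1})$. On such a torus, the poles in $x_n$ lie within $\varepsilon_{n-1}$ of the poles of $\psi$ and of the points $b_j+h_a$. So $\oint_{x_n}$ is the sum of the integrals over circles of radius $\varepsilon_n$ around these finitely many points. This proves the claim.

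It follows that $\langle\,\cdot\,\rangle$ kills an ideal of finite codimension. By the Chinese remainder theorem, the jets of $f$ at different points can be prescribed independently. Now apply \eqref{simple}.
\end{proof}

\section{The rule for finite-dimensionality}

\subsection{Growth sequences give weights}

\begin{proposition}\label{lower}
If $(c_s,k_s)_{s\leq r}$ is a growth sequence for $S$, then $\sum_sk_st^{c_s}$ is a weight.
\end{proposition}

\begin{proof}
Let $\bb$ consist of a block of $k_1$ copies of $c_1$, then a block of $k_2$ copies of $c_2$, and so on. Choose $g\in\cO(G^n)$ that vanishes to high order at all other rearrangements of $\bb$, and that agrees to high order at $\bb$ with the holomorphic germ $\prod_{j<k,\,b_j=b_k}\zeta(x_j-x_k)^{-1}$. Let $\Phi=\Sym(g\prod_{j<k}\zeta(x_j-x_k))$. Modulo a high power of the maximal ideal of $\bb$, only the permutations fixing $\bb$ contribute, and
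$$\Phi\equiv k_1!\cdots k_r!\prod_{j<k,\;b_j\neq b_k}\zeta(x_j-x_k).$$
We may replace $\Phi$ by the right side when computing $\langle f\Phi\rangle_\bb$.

Let $V_s$ be the Vandermonde determinant of the variables $y_k$ in block $s$. Up to an invertible germ, $\Phi\,\Omega$ is now
$$\prod_s\Big(V_s\prod_{k\text{ in block }s}R_s(y_k)\Big),\qquad R_s(y)=y^{S(c_s)}\prod_{j\text{ in earlier blocks}}(y-y_j)^{K(c_s-b_j)} .$$
By the definition of a growth sequence, $R_s(y)=y^{-k_s}(1+O(y^{-1}))$ at infinity. Take for $f$ the product $\prod_sV_s$ divided by the invertible germ. The integral over the last block is
$$k_r!\,\det\Big(\oint y^{i+j}R_r(y)\Big)_{0\leq i,j<k_r}.$$
The entries vanish for $i+j<k_r-1$ and equal $1$ for $i+j=k_r-1$. So the integral is the constant $\pm k_r!$. Repeating this for the earlier blocks gives $\langle f\Phi\rangle_\bb\neq0$.
\end{proof}

\subsection{Weights give quotient modules}
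Let $\widetilde R=\C\langle X_1,X_2,X_3\rangle$ be the free algebra, graded by $G$ as before, with augmentation ideal $\mathfrak m$. Let $P$ be the free graded $\widetilde R$-module with one generator for each white bead. For $\bb\in G^n$, let $\Fl(\bb)$ be the variety of chains of graded submodules
$$P=I_0\supset I_1\supset\dots\supset I_n$$
such that $I_{k-1}/I_k$ is one-dimensional of degree $b_k$. It carries a graded vector bundle $\cV$ with fibre $P/I_n$. We write $y_k$ also for the first Chern class of the line bundle $I_{k-1}/I_k$, and evaluate germs on these nilpotent classes by their Taylor series.

\begin{lemma}\label{flag}
The variety $\Fl(\bb)$ is smooth and projective, possibly empty, and for every germ $f$,
$$\frac1{(2\pi\sqrt{-1})^n}\int_{|y_k|=\varepsilon_k}f\,\omega_1\cdots\omega_n\;dy_1\cdots dy_n=\int_{\Fl(\bb)}f .$$
\end{lemma}

\begin{proof}
Use induction on $n$. Put $I=I_{n-1}$, $V=P/I$ and $b=b_n$. Since $h_a\neq0$, each $X_a$ acts by zero on a one-dimensional graded module. Choosing $I_n$ is thus choosing a one-dimensional quotient of $(I/\mathfrak mI)_b$. As $P$ is the direct sum of the span of its generators and the spaces $X_aP$, there is an exact sequence
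$$0\longrightarrow(I/\mathfrak mI)_b\longrightarrow\C^{S_-(b)}\oplus\bigoplus_aV_{b-h_a}\longrightarrow V_b\longrightarrow0 .$$
So $(I/\mathfrak mI)_b$ is a vector bundle on $\Fl(b_1,\dots,b_{n-1})$, and $\Fl(\bb)$ is its bundle of quotient lines. If $\nu_i$ are its Chern roots, the sequence shows that $\omega_n=1/\prod_i(y_n-\nu_i)$ as a series in $y_n^{-1}$ with coefficients in cohomology. By the projective bundle formula, the push-forward of $f$ is the coefficient of $y_n^{-1}$ in $f\omega_n$. This includes the case of rank zero, where both vanish. That coefficient is the integral over $|y_n|=\varepsilon_n$, which completes the induction.
\end{proof}

The operators $X_a$ need not commute on the fibres of $\cV$. The next proof shows that an element of $\cA_n$ sees only the locus where they do.

\begin{proposition}\label{upper}
Let $B$ be a weight and let $M$ be any module of type $S$. Then $M$ has a graded quotient of character $B$ on which $X_1,X_2,X_3$ act nilpotently.
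\end{proposition}

\begin{proof}
Suppose there is no such quotient. Let $\bb$ be an ordering of $B$, and let $\Phi=\Sym(g\prod_{j<k}\zeta(x_j-x_k))$. We show that $\langle f\Phi\rangle_\bb=0$ for all $f$.

\emph{Step 1: the relations.} Let $\cZ=\bigoplus_z\cV_z$, the sum being over the black beads. Its top Chern class is $\prod_ky_k^{S_+(b_k)}$. By \eqref{omega} and Lemma \ref{flag}, it suffices to prove that $\Phi\cdot c_{\rm top}(\cZ)=0$ in $H^*(\Fl(\bb),\C)$. Lift the relations of $M$ to homogeneous elements of $P$. Their images in $\cV$ form a section $\tau$ of $\cZ$. At a point where $\tau=0$ and the $X_a$ commute, the fibre of $\cV$ would be a nilpotent quotient of $M$ of character $B$. So there is no such point.

\emph{Step 2: the class $\Phi$.} Group the permutations in $\Sym$ according to the rearrangement $\bb'$ of $\bb$ that they produce. Writing $y'$ for the permuted variables, the group belonging to $\bb'$ is the sum, over the stabilizer of $\bb'$, of the translates of
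\begin{equation}\label{push}
g'(y')\,\frac{\prod_a\prod_{j<k,\;b'_j=b'_k+h_a}(y'_j-y'_k)}{\prod_{j<k,\;b'_j=b'_k}(y'_j-y'_k)},
\end{equation}
where $g'$ is a holomorphic germ.

Let $\pi:\mathcal Y\to\Fl(\bb)$ be the bundle of flags of graded subspaces $\cV=\cV^0\supset\dots\supset\cV^n=0$ such that $\cV^{k-1}/\cV^k$ is a line of degree $b'_k$. Let $y_k'$ be the Chern class of that line. Let $\cR$ be the bundle on $\mathcal Y$ of triples of endomorphisms of $\cV$ of degrees $h_1,h_2,h_3$. Let $\cR'\subset\cR$ consist of the triples preserving this second flag, and put $\cE=\cR/\cR'$. The factors in the numerator of \eqref{push} are the Chern roots of $\cE$. Those in the denominator are the Chern roots of the relative tangent bundle of $\pi$. By the push-forward formula for flag bundles, the contribution of $\bb'$ to $\Phi$ is $\pi_*(g'\,c_{\rm top}(\cE))$. It remains to find a continuous section of $\cE\oplus\pi^*\cZ$ without zeros.

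\emph{Step 3: the section.} Consider the cubic function $Q(A)=\tr(A_1[A_2,A_3])$ on the fibres of $\cR$. The trace pairs endomorphisms of opposite degrees perfectly, so $dQ_A=0$ exactly when the $A_a$ commute. A triple preserving a complete graded flag is strictly triangular, because $h_a\neq0$. Hence $Q$ vanishes on $\cR'$. It also vanishes on the tautological section $X=(X_1,X_2,X_3)$, which preserves the first flag.

Choose a Hermitian metric on $\cR$, identify $\cE$ with the orthogonal complement of $\cR'$, and write $X=X'+\sigma$ with $X'\in\cR'$ and $\sigma\in\cE$. Define a linear form on $\cE$ by
$$\theta=\int_0^1dQ_{X'+s\sigma}\big|_{\cE}\;ds .$$
Then $\theta(\sigma)=Q(X)-Q(X')=0$. So the section $\theta^\sharp$ of $\cE$ that represents $\theta$ is orthogonal to $\sigma$, and $\sigma+\theta^\sharp$ vanishes only where $\sigma=0$ and $\theta=0$. At such a point $X\in\cR'$, so $dQ_X$ vanishes on $\cR'$. It vanishes on $\cE$ as well, since there it equals $\theta$. Thus the $X_a$ commute, and $\tau\neq0$ by Step 1. The section $(\sigma+\theta^\sharp,\tau)$ has no zeros.
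\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
The module $L(\psi)$ is finite-dimensional if and only if the divisor $S$ of $\psi$ is dominant and has no free period. These modules are pairwise non-isomorphic and exhaust the finite-dimensional simple $Y_\mu$-modules.
\end{theorem}

\begin{proof}
If $S$ is not dominant or has a free period, Propositions \ref{slide} and \ref{lower} give weights of arbitrarily large size. Then $L(\psi)$ is infinite-dimensional by Lemma \ref{local}. Otherwise, take $M$ as in Proposition \ref{punctual}. A nilpotent quotient of $M$ is a quotient of its localization at the origin. So Proposition \ref{upper} bounds the sizes of all weights, and $L(\psi)$ is finite-dimensional by Lemma \ref{local}. The last sentence is Lemma \ref{hw}.
\end{proof}

\begin{example}\label{shared}
Let $m=1$ and let the parameters be non-resonant. Take poles at $0$ and $h_1-h_2$, and zeros at $h_1$, $h_2$, $h_3$, $2h_1-h_2$ and $-2h_2$. The zero at $h_1$ is matched with the first pole in direction $1$ and with the second pole in direction $2$. So $S$ is dominant and $L(\psi)$ is finite-dimensional. A dominant abacus with one white bead has at least three black beads. Since $\psi$ has two poles and degree $3$, it is not a product of polynomials and of dominant weights with a single pole.
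\end{example}

\begin{example}
In Example \ref{ex235}, the module with $\psi(u)=(u-6)(u+5)(u-\beta)/u$ and $\beta\neq0$ is finite-dimensional exactly when $\beta\in\{2,3,4,\dots\}$. For $\beta=1$, the function $T$ of Proposition \ref{slide} is supported on $\{0,2,4\}$, and sliding it by $3$ sweeps out all of $\Gamma$.
\end{example}

\section{Applications}\label{appl}

\subsection{The spherical cyclotomic Cherednik algebra}\label{sph}
Let $W=G(\ell,1,n)$ with $\ell\geq2$. The rational Cherednik algebra $H_c$ \cite{EG} is the algebra of operators on $\C[x_1,\dots,x_n]$ generated by $W$, the $x_i$, and the Dunkl operators
$$y_i=\partial_i-\kappa\sum_{j\neq i}\sum_{\gamma^\ell=1}\frac1{x_i-\gamma x_j}(1-s_{ij}^\gamma)-\frac1{x_i}\sum_{p=1}^{\ell-1}\delta_p\pi_{i,p}.$$
Here $s_{ij}^\gamma$ is the reflection in the hyperplane $x_i=\gamma x_j$, and $\pi_{i,p}$ projects onto the monomials whose degree in $x_i$ is $p$ modulo $\ell$. Put $\delta_\ell=0$ and $z_p=(\delta_p-p)/\ell$ for $1\leq p\leq\ell$. In type $B$ we have $c_1=\kappa$ and $c_2=\delta_1/2$, so $z_1-z_2=c_2+\frac12$.

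Let $\be$ be the averaging idempotent of $W$ and let $U_c=\be H_c\be$. The map $L\mapsto\be L$ is a bijection from the simple $H_c$-modules with nonzero invariants to the simple $U_c$-modules. After a twist by the determinant, the modules of coinvariant type are those with $\dim\be L=1$.

For the rest of the paper, $\kappa\neq0,-1$, $m=1$, and
$$(\hbar_1,\hbar_2,\hbar_3)=(1,\kappa,-1-\kappa).$$
The symmetric polynomials in the Dunkl--Opdam elements form a subalgebra $\C[w_1,\dots,w_n]^{S_n}$ of $U_c$. We normalize the $w_i$ so that the eigenvalues on $\C[x]^W$ are the multisets $\{\nu_i-\kappa(n-i)\}$, for $\nu$ a partition with at most $n$ parts. We use three published results, restated in this normalization.

\smallskip

(1) Kodera and Nakajima \cite{KN} realize $U_c$ by difference operators in the $w_i$. Write $Z(u)=\prod_p(u-z_p)$, and let $T_i^{-1}w_jT_i=w_j+\delta_{ij}$. There is a homomorphism $Y_\ell\to U_c$ given by
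\begin{align*}
E(g)&\mapsto\sum_iT_i\,g(w_i)\prod_{j\neq i}\frac{w_i-w_j-\kappa}{w_i-w_j},\\
F(g)&\mapsto\hbar_2\hbar_3\sum_iT_i^{-1}\,g(w_i-1)Z(w_i-1)\prod_{j\neq i}\frac{w_i-w_j+\kappa}{w_i-w_j},\\
\Psi(u)&\mapsto Z(u)\prod_i\frac{(u-w_i-\hbar_2)(u-w_i-\hbar_3)}{(u-w_i)(u-w_i+1)}.
\end{align*}
It sends $E(1)$ and $F(1)$ to nonzero multiples of $\sum_ix_i^\ell$ and $\sum_iy_i^\ell$.

\smallskip

(2) Let $\bla$ be an $\ell$-partition of $n$. For the box in row $b$ and column $a$ of its $p$'th component, put $w(\square)=z_p-a\hbar_2-b\hbar_3$. The invariants of lowest degree in the standard module $\Delta_c(\bla)$ form a line, on which $\C[w]^{S_n}$ acts by evaluation at the multiset $\{w(\square)\mid\square\in\bla\}$. See Dunkl and Griffeth \cite{DG} for generic $c$. The eigenvalues are polynomial in $c$, so the statement holds for all $c$.

\smallskip

(3) Grade the commutative algebra $\C[x,y]^W$ by $\deg x_i=1$ and $\deg y_i=-1$. The dimension of its quotient by the ideal generated by all homogeneous elements of nonzero degree is the number of $\ell$-partitions of $n$ \cite{Ha}, \cite{KS}. This is needed only for Theorem \ref{sphfd}.

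\smallskip

Surjectivity in (1) is also due to \cite{KN}. We include an argument to show that it holds at each of our parameters.

\begin{lemma}\label{onto}
The homomorphism $Y_\ell\to U_c$ is surjective.
\end{lemma}

\begin{proof}
The coefficient of $u^{-k-2}$ in $\log(\Psi/Z)$ maps to $(k+1)\hbar_2\hbar_3\sum_iw_i^k$ plus terms of lower degree. So the image contains $\C[w]^{S_n}$. For the filtration by total degree, $\operatorname{gr}U_c=\C[x,y]^W$ with its usual Poisson bracket \cite{EG}. This algebra is generated by the $p_{a,b}=\sum_ix_i^ay_i^b$ with $a\equiv b\bmod\ell$, and
$$\{p_{a,b},p_{a',b'}\}=\pm(ab'-a'b)\,p_{a+a'-1,\,b+b'-1}.$$
The associated graded of the image is a Poisson subalgebra containing $p_{\ell,0}$, $p_{0,\ell}$ and all $p_{k,k}$. Bracketing the $p_{k,k}$ repeatedly with $p_{\ell,0}$, or repeatedly with $p_{0,\ell}$, produces every generator.
\end{proof}

For $V\in\Z[\C]$ put
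\begin{equation}\label{SV}
S_V=\sum_pt^{z_p}-(1-t^{\hbar_2})(1-t^{\hbar_3})V .
\end{equation}
If $\C[w]^{S_n}$ acts on a vector through the multiset $V$, then by (1) the eigenvalue of $\Psi$ on it has divisor $S_V$. Note that $S_V$ determines $V$. For an $\ell$-partition $\bla$, let $V_\bla=\sum_{\square\in\bla}t^{w(\square)}$ and $S_\bla=S_{V_\bla}$, and let $\psi_\bla$ be the monic rational function with divisor $S_\bla$. Summing along the rows of $\bla$ gives
\begin{equation}\label{corners}
S_\bla=\sum_{\square\text{ addable}}t^{w(\square)-1}-\sum_{\square\text{ removable}}t^{w(\square)} .
\end{equation}
If $|\bla|=n$, then by (2) and Lemma \ref{onto}, $L(\psi_\bla)$ is a $U_c$-module and a subquotient of $\be\Delta_c(\bla)$.

\subsection{Finite-dimensional modules of the spherical algebra}
Recall that $c$ is \emph{spherical} if $H_c\be H_c=H_c$. Write $L_c(\bla)$ for the simple quotient of $\Delta_c(\bla)$.

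\begin{theorem}\label{sphfd}
The finite-dimensional simple $U_c$-modules are the $L(\psi_\bla)$, where $\bla$ is an $\ell$-partition of $n$ such that \eqref{corners} is dominant and has no free period. Two of them are isomorphic exactly when they have the same $V_\bla$. If $c$ is spherical, then $L(\psi_\bla)=\be L_c(\bla)$ for all $\bla$.
\end{theorem}

\begin{proof}
For the first two claims, by Theorem \ref{main} it suffices to show that every simple highest weight $U_c$-module is some $L(\psi_\bla)$. Let $d$ be the number of $\ell$-partitions of $n$. Let $U=\bigoplus_kU_k$ be the spherical algebra over $A=\C[\kappa,\delta_1,\dots,\delta_{\ell-1}]$, graded as in (3). The algebra $\mathcal B=U_0/\sum_{k>0}U_kU_{-k}$ acts on the line of highest weight vectors by a character.

Passing to the associated graded and using (3), we see that $\mathcal B$ is generated by $d$ elements as an $A$-module. The lines in (2) give $d$ distinct $A$-algebra homomorphisms $\chi_\bla:\mathcal B\to A$. By independence of characters, the image of $\mathcal B\to A^d$ has rank $d$, so this map is injective. The kernel of any character $\mathcal B\to\C$ therefore contains some $\ker\chi_\bla$, and the character is a specialization of $\chi_\bla$.

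If $c$ is spherical, the $\be L_c(\bla)$ are $d$ non-isomorphic simple highest weight modules. Hence $L(\psi_\bla)=\be L_c(\sigma\bla)$ for a permutation $\sigma$. Each $L_c(\sigma\bla)$ is a composition factor of $\Delta_c(\bla)$. The decomposition matrix is unitriangular, so $\sigma$ is the identity.
\end{proof}

\begin{example}
For the trivial representation of $W$, the lowest invariant is the generator of $\Delta_c(\bla)$, so $L(\psi_\bla)=\be L_c(\bla)$ for every $c$. Put $\beta_p=z_p+(n-1)\kappa$. Up to translation, the abacus is
$$-1+t^{n\kappa}+t^{-1-\kappa}+\sum_{p<\ell}t^{\beta_p}.$$
For $\kappa\in\Q_{>0}$, the module is thus finite-dimensional if and only if some $\beta_p\in\N$, or $n\kappa\in\N$ and some $\beta_p\in\N+\N\kappa$. This agrees with \cite{Et}, \cite{GN} and \cite{GJ}.
\end{example}

\subsection{One-dimensional modules}
Call an element of $\Z[\C]$ \emph{effective} if its coefficients are nonnegative, and call their sum its \emph{size}.

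\begin{lemma}\label{greedy}
If $V$ and $S_V$ are effective, then $V=V_\bla$ for some $\ell$-partition $\bla$.
\end{lemma}

\begin{proof}
Choose $\bla$ of maximal size such that $V'=V-V_\bla$ is effective, and suppose $V'\neq0$. Then $C=(1-t^{-\hbar_3})V'$ is nonzero of size zero, so it has a positive coefficient. Since $C$ has finite support, there is a point $b$ with $C(b)>0$ and $C(b+\hbar_2)\leq0$. In particular $V'(b)\geq C(b)>0$. By \eqref{SV},
$$S_\bla=S_V+t^{-1}(1-t^{-\hbar_2})C,$$
so $S_\bla(b-1)>0$. By \eqref{corners}, $\bla$ has an addable box with $w(\square)=b$. Adding it contradicts maximality.
\end{proof}

\begin{theorem}\label{onedim}
Restriction to $\C[w]^{S_n}$ is a bijection from the one-dimensional $U_c$-modules to the effective $V\in\Z[\C]$ of size $n$ for which $S_V$ is effective.
\end{theorem}

\begin{proof}
Suppose a one-dimensional module restricts to the multiset $V$. By Lemmas \ref{hw} and \ref{onto} it is $L(\psi)$, where $\psi$ is a polynomial with divisor $S_V$. So $S_V$ is effective and $V$ determines the module. Conversely, let $V$ be as in the statement. By Lemma \ref{greedy}, $V=V_\bla$ with $|\bla|=n$. Then $L(\psi_\bla)$ is a $U_c$-module, and it is one-dimensional because $\psi_\bla$ is a polynomial.
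\end{proof}

The element $S_V$ has size $\ell$. Writing it as $t^{s_1}+\dots+t^{s_\ell}$ gives Theorem B.

\subsection{One-dimensional modules in type $B$}

\begin{corollary}\label{typeB}
Let $\ell=2$ and $c_1\neq0,-1$. Then $U_c$ has at most one one-dimensional module, and it has one exactly in cases (i) and (ii) of Theorem C.
\end{corollary}

\begin{proof}
Let $V$ be as in Theorem \ref{onedim}, and write $S_V=t^{z_2+\alpha}+t^{z_2+\beta}$. Put $t=\exp\varepsilon$ in \eqref{SV} and expand to second order in $\varepsilon$. This gives
\begin{equation}\label{moments}
\alpha+\beta=z_1-z_2=c_2+\tfrac12,\qquad \alpha\beta=n\hbar_2\hbar_3 .
\end{equation}
So the parameters determine $\{\alpha,\beta\}$, which proves uniqueness. Given \eqref{moments}, a module exists if and only if
\begin{equation}\label{quot}
(1-t^\alpha)(1-t^\beta)=(1-t^{\hbar_2})(1-t^{\hbar_3})\,t^{-z_2}V
\end{equation}
has an effective solution $V$. Reducing exponents modulo $\Z\hbar_2$ shows that one of $\alpha,\beta$ must lie in $\Z\hbar_2$. The same holds for $\hbar_3$. Up to exchanging $\alpha$ and $\beta$, there are two cases.

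Suppose $\alpha\in\Z\hbar_2$ and $\beta\in\Z\hbar_3$. By \eqref{moments}, $(\alpha,\beta)=\pm(a\hbar_2,b\hbar_3)$ with $a,b>0$ and $ab=n$. Then $V$ is a product of two geometric sums and is effective. This is case (i).

Suppose $\alpha\in\Z\hbar_2\cap\Z\hbar_3$. Since $\alpha\neq0$, the number $\kappa=p/e$ is rational, and $\alpha=\pm ap(p+e)/e$ for a positive integer $a$. By \eqref{moments}, $\beta=\mp b/e$ with $b=n/a$. If $b$ were not an integer, the terms of \eqref{quot} with exponents in $\frac1e\Z$ would make $1-t^\alpha$ divisible by both factors on the right. This is impossible, as $1-t^\alpha$ has a simple zero at $t=1$. So $b$ is an integer.

Put $x=t^{1/e}$, $r=|p|$ and $d=|p+e|$. The integers $r$ and $d$ are coprime. Since $V$ has size $n>0$, it is a power of $t$ times
$$\frac{(1-x^{ard})(1-x^b)}{(1-x^r)(1-x^d)}=\big(1+x^{rd}+\dots+x^{(a-1)rd}\big)\,(1-x^b)\sum_{\gamma\in\N r+\N d}x^\gamma .$$
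If $b\in\N r+\N d$, this is a polynomial with nonnegative coefficients. Otherwise $b<rd$, and the coefficient of $x^b$ is $-1$. This is case (ii).
\end{proof}

\begin{remark}
If $r$ or $d$ divides $b$, then the point in (ii) lies on one of the lines in (i). Otherwise $r+d\leq b\leq n$, so (ii) adds only finitely many points for each $n$. None occurs for $n\leq4$. For $n=5$ they come from $5=2+3$. For example, at $(c_1,c_2)=(-\frac25,\frac{17}{10})$ the module has $V=1+x^2+x^3+x^4+x^6$ with $x=t^{1/5}$. This is $V_\bla$ for the hook $\bla=(\emptyset,(4,1))$.
\end{remark}

\end{document}
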